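\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lval}{\mathcal{L}_{\rm val}}
\newcommand{\Th}{{\rm Th}_\exists}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title{Log discrepancies and the existential theory of Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

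\begin{document}

\begin{abstract}
We show that in characteristic $p$, upper bounds on minimal log discrepancies are existential conditions in a Laurent series field with imperfect residue field.
We deduce that the hypothesis (R4), under which Anscombe, Dittmann and Fehm axiomatized the existential theories of such fields, implies several finiteness theorems that are usually derived from log resolutions.
Under (R4), minimal log discrepancies are constructible and computable, they are lower semicontinuous on smooth varieties, and being klt is stable under small perturbations.
Without any hypothesis, we prove that log canonical thresholds of polynomial ideals are lower semicontinuous and can be computed to any precision.
We do not prove (R4) itself.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
It is not known whether Hilbert's tenth problem over $\FF_q(\!(t)\!)$, with coefficients in $\FF_q(t)$, has a positive answer.
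Denef and Schoutens \cite{DS} found an algorithm whose termination depends on resolution of singularities.
Anscombe, Dittmann and Fehm \cite{ADF} replaced resolution by a purely field theoretic hypothesis called (R4): a large field is existentially closed in every extension that has a rational place over it.
In Section \ref{sec:hyp} we recall their results in the generality we need. The basic one is the following.

\begin{theorem}[Anscombe--Dittmann--Fehm {\cite[Theorem 1.5]{ADF}}]
Assume {\rm(R4)}.
The existential theory of an equicharacteristic henselian valued field with a distinguished uniformizer is determined by, and decidable relative to, the existential theory of its residue field.
\end{theorem}

The hypothesis looks much weaker than resolution.
It asks for one smooth rational point on one model of a function field, and says nothing about normal crossings, canonical divisors or families.
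It has nevertheless resisted proof, see \cite{AF26, Dittmann, KK} for recent partial results.
We have not been able to prove it either, and the decidability problem for $\FF_q(\!(t)\!)$ remains open.
Our aim here is to show that (R4) is stronger than it looks: it implies basic statements about the following invariants of birational geometry.

\begin{definition}
Let $k$ be an algebraically closed field.
A \emph{triple} $(X,\Delta,\fa^e)$ consists of a normal $k$-variety $X$ of positive dimension, a $\mathbb{Q}$-divisor $\Delta$ such that $K_X+\Delta$ is $\mathbb{Q}$-Cartier, a nonzero ideal sheaf $\fa$, and $e\in\mathbb{Q}_{\geq0}$.
A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $\rho\colon Y\to X$.
Its \emph{log discrepancy} is
$$
 a(E)=1+\ord_E\big(K_Y-\rho^*(K_X+\Delta)\big)-e\cdot\ord_E(\fa).
$$
The triple is \emph{klt} if $a(E)>0$ for all $E$.
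The \emph{minimal log discrepancy} $\mld_\xi(X,\Delta,\fa^e)$ at a closed point $\xi$ is the minimum of $a(E)$ over all $E$ with centre $\xi$, or $-\infty$ if one of these numbers is negative.
We say that such an $E$ \emph{computes} it if $a(E)$ is this minimum, respectively is negative.
\end{definition}

Infinitely many divisors enter this definition.
In characteristic zero a single log resolution controls all of them, and this underlies the following result.

\begin{theorem}[Ambro \cite{Ambro}, Ein--Musta\c{t}\u{a}--Yasuda \cite{EMY}]
Let $(X,\Delta,\fa^e)$ be a triple in characteristic zero.
The function $\xi\mapsto\mld_\xi(X,\Delta,\fa^e)$ takes finitely many values and has constructible fibres.
If $X$ is smooth and $\Delta=0$, then it is lower semicontinuous.
\end{theorem}

To our knowledge these statements are open in characteristic $p$ in general, see Remark \ref{rem:earlier}.
In Section \ref{sec:finite} we prove:

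\begin{theorem}\label{thm:intro}
Assume {\rm(R4)}.
Let $(X,\Delta,\fa^e)$ be a triple of any dimension over an algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}[(i)]
\item The function $\xi\mapsto\mld_\xi(X,\Delta,\fa^e)$ takes finitely many values and has constructible fibres.
\item If $X$ is smooth and $\Delta=0$, then this function is lower semicontinuous.
More generally, so is $(\xi,\sigma)\mapsto\mld_\xi(X,0,\mathfrak{A}_\sigma^e)$, for every $k$-variety $S$ and every ideal sheaf $\mathfrak{A}$ on $X\times S$ whose restrictions $\mathfrak{A}_\sigma$ are nonzero.
\item If the triple is klt, then for every nonzero ideal sheaf $\mathfrak{b}$ there is $\varepsilon>0$ such that $a(E)\geq\varepsilon\cdot\ord_E(\mathfrak{b})$ for all divisors $E$ over $X$.
\item For $k=\overline{\FF}_p$ there is an algorithm that computes $\mld_\xi(X,\Delta,\fa^e)$ from a presentation of the triple at $\xi$ (Definition \ref{def:pres}).
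\end{enumerate}
\end{theorem}

Part (i) is a special case of Theorem \ref{thm:main}, which is uniform in the equations of the triple and also bounds a divisor computing the minimal log discrepancy.

The link between the two subjects does not depend on (R4).
In a field of characteristic $p$ with a finite $p$-basis, the partial derivatives with respect to that basis are existentially definable, and therefore so are Jacobian determinants.
This gives:

\begin{theorem}\label{thm:reduction}
Let $k=\overline{\FF}_p$ and $\kappa=k(s_2,\dots,s_n)^{\rm sep}$.
Minimal log discrepancies of $n$-dimensional triples over $k$ are computable relative to the existential theory of the valued field $\kappa(\!(t)\!)$ with parameters from $k(s_2,\dots,s_n,t)$.
\end{theorem}

If an arbitrarily small error is acceptable, quantifier elimination for algebraically closed valued fields can take the place of (R4).
For a nonzero ideal $\fa\subseteq(x_1,\dots,x_n)$ of $k[x_1,\dots,x_n]$, the \emph{log canonical threshold} $\lct_0(\fa)$ is the supremum of all $e$ with $\mld_0(\mathbb{A}^n,0,\fa^e)\geq0$.

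\begin{theorem}\label{thm:lct}
Let $k$ be algebraically closed of characteristic $p>0$.
On the variety of nonzero $l$-tuples $(a_1,\dots,a_l)$ of polynomials in $n$ variables of bounded degree without constant term, the function $\lct_0(a_1,\dots,a_l)$ is lower semicontinuous for the Zariski topology.
For $k=\overline{\FF}_p$ there is an algorithm that computes it to any prescribed precision.
\end{theorem}

Related descriptions of log discrepancies are discussed in Remark \ref{rem:related}.

\section{The hypothesis (R4) and known results}\label{sec:hyp}

\noindent
In this section we collect the results that we quote.
A field $K$ is \emph{large} if it is existentially closed in $K(\!(t)\!)$.
The hypothesis is:
\begin{enumerate}[(R4)]
\item[(R4)] If $K$ is large and $F/K$ is an extension with a valuation that is trivial on $K$ and has residue field $K$, then $K$ is existentially closed in $F$.
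\end{enumerate}
It follows from local uniformization, even in the form where no divisor is required to have normal crossings and no given model has to be dominated \cite[Proposition 2.3]{ADF}.

We write $\Lval$ for the language of rings with a predicate $\OO$ for the valuation ring, $Kv$ for the residue field of $(K,v)$, and $\Th(K,v,C)$ for the existential $\Lval$-theory with parameters from $C$.

\begin{proposition}[{\cite[Proposition 4.11, Theorem 4.12, Corollary 4.16]{ADF}}]\label{prop:ADF}
Assume {\rm(R4)}.
Let $(K,v)$ and $(L,w)$ be equicharacteristic henselian nontrivially valued fields extending a valued field $(C,u)$, with $Kv/Cu$ and $Lw/Cu$ separable.
Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\OO_u$ is an excellent discrete valuation ring whose uniformizer is also a uniformizer of $v$ and of $w$;
\item $u$ is trivial.
\end{enumerate}
Then $\Th(Kv,Cu)\subseteq\Th(Lw,Cu)$ implies $\Th(K,v,C)\subseteq\Th(L,w,C)$.
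In case (a), if $C$ is countable, $\Th(K,v,C)$ is decidable relative to $\Th(Kv,Cu)$ and the quantifier-free diagram of $(C,u)$.
\end{proposition}

From birational geometry we need the jet scheme formula of \cite{EMY}, which Ishii and Reguera proved in all characteristics without resolution of singularities.
See also \cite{Zhu}.

\begin{proposition}[\cite{EMY, IR}]\label{prop:jets}
Let $X$ be smooth of dimension $n$ over an algebraically closed field, and let $\xi$ be a closed point of the subscheme $V$ defined by $\fa\neq0$.
Let $d_m(\xi)$ be the dimension of the scheme of $m$-jets of $V$ based at $\xi$.
Then
$$
 \mld_\xi(X,0,\fa^e)=\inf_{m\geq0}\big((m+1)(n-e)-d_m(\xi)\big).
$$
In particular, $\lct_0(\fa)=n-\sup_m d_m(0)/(m+1)$.
\end{proposition}

Rescaling the parameter contracts every jet at $\xi$ to the constant jet.
So $d_m(\xi)$ is the local dimension of a fibre along a section, and is therefore upper semicontinuous when $\xi$ and $\fa$ vary in a family.

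\begin{remark}\label{rem:earlier}
It follows that the locus where $\mld_\xi(X,0,\fa^e)$ is at most a given number is a countable union of closed sets.
The difficulty is to show that finitely many of them suffice.
Conjectures of Ishii \cite{Ishii} and of Musta\c{t}\u{a}--Nakamura \cite{MN} predict bounds of this kind that do not depend on the degrees of the equations.
Semicontinuity in positive characteristic is one of the applications proposed in \cite{Ishii}.
Theorem \ref{thm:main} gives bounds that do depend on the degrees, and these are enough for Theorem \ref{thm:intro}.
\end{remark}

We will pass from countable to finite unions by the following instance of the compactness theorem.

\begin{lemma}\label{lem:union}
Let $Z,Z_1,Z_2,\dots$ be constructible subsets of a variety over a field $k_0$.
If $Z(k)=\bigcup_iZ_i(k)$ for every algebraically closed field $k\supseteq k_0$, then $Z$ is the union of finitely many of the $Z_i$.
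\end{lemma}

\begin{proof}
The $Z_i$ cover all scheme-theoretic points of $Z$, and the constructible topology is compact.
\end{proof}

\section{Discrepancies as existential conditions}\label{sec:def}

\noindent
Nothing in this section depends on (R4).
Throughout, $k$ is algebraically closed of characteristic $p>0$, and $F/k$ is finitely generated of transcendence degree $n\geq1$.

\subsection*{Overview}
The log discrepancy of $E$ is the order of a top differential form with respect to a logarithmic basis.
Equivalently, it is the least value that the form takes on $n$ derivations none of which decreases the valuation.
An upper bound is thus witnessed by a tuple of derivations.
In the first step we show that any such witness in a discretely valued field yields a divisor.
In the second step we show that one field, with one fixed tuple of derivations, contains a witness for every divisor.
In the third step we express this by an existential formula.

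\subsection*{Step 1: From derivations to divisors}

\begin{definition}
Let $(K,v)$ be a valued field containing $k$, with $v$ trivial on $k$.
A derivation $D$ of $K$ is \emph{monotone} if $v(Df)\geq v(f)$ for all $f\in K$.
Let $\omega=\gamma\cdot(dx_1\wedge\dots\wedge dx_n)^{\otimes r}$ be a nonzero element of $(\Omega^n_{F/k})^{\otimes r}$, where $r\geq1$.
If $F\subseteq K$ and $\underline D=(D_1,\dots,D_n)$ are derivations of $K$, we put
$$
 \omega(\underline D)=\gamma\cdot\det(D_ix_j)^r\in K.
$$
This does not depend on the way $\omega$ is written.
For a prime divisor $E$ on a normal model of $F$ we put $\ell_E(\omega)=\ord_E(\omega)+r$.
\end{definition}

Suppose that $\pi$ is a uniformizer of the local ring $\OO_E$, and that $u_2,\dots,u_n\in\OO_E$ lift a $p$-basis of $k(E)$.
By Nakayama's lemma, $d\pi,du_2,\dots,du_n$ generate $\Omega_{\OO_E/k}$, so they form a basis.
Hence
\begin{equation}\label{eq:log}
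 \omega=\gamma_E\cdot\Big(\frac{d\pi}{\pi}\wedge du_2\wedge\dots\wedge du_n\Big)^{\otimes r}
 \qquad\text{with}\quad\ord_E(\gamma_E)=\ell_E(\omega).
\end{equation}

\begin{lemma}\label{lem:todivisor}
Let $K\supseteq F$, and let $v\colon K^\times\to\mathbb{Q}$ be a valuation with cyclic value group that is trivial on $k$ and nontrivial on $F$.
Let $\underline D$ be an $n$-tuple of monotone derivations of $K$ with $\omega(\underline D)\neq0$.
Then there are a prime divisor $E$ on a normal model of $F$ and a positive $\mu\in vK$ such that
$$
 v|_F=\mu\cdot\ord_E\qquad\text{and}\qquad v(\omega(\underline D))\geq\mu\cdot\ell_E(\omega).
$$
\end{lemma}

\begin{proof}
Let $\pi$ be a uniformizer of $v|_F$, and let $u_2,\dots,u_d\in F$ lift a $p$-basis of $Fv$.
As $k$ is perfect, we have $d-1\leq{\rm trdeg}(Fv/k)\leq n-1$.

The ring $R=F^p[\pi,u_2,\dots,u_d]$ is dense in $F$.
Indeed, it contains all powers of $\pi$, positive and negative, and a representative of every residue class.
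So for every $f\in F^\times$ there is $f'\in R$ with $v(f-f')>v(f)$, and since the value group is cyclic, iteration gives arbitrarily good approximations.

If $d<n$, then some nontrivial $K$-linear combination $D$ of $D_1,\dots,D_n$ annihilates $\pi,u_2,\dots,u_d$, and therefore all of $R$.
Monotone derivations are continuous, so $D$ annihilates $F$.
This contradicts $\omega(\underline D)\neq0$.

Thus $d=n$ and ${\rm trdeg}(Fv/k)=n-1$.
By Zariski's theorem \cite[Lemma 2.45]{KM} we get $v|_F=\mu\cdot\ord_E$ for some $E$, with $\mu=v(\pi)$.
The elements $D_i\pi/\pi$ and $D_iu_j$ have nonnegative value, so \eqref{eq:log} gives the inequality.
\end{proof}

If $v$ has a centre on a given model $X$ of $F$, then $E$ can be taken to be a divisor over $X$, with the same centre.
To obtain the embedding of $F$ in applications we use:

\begin{lemma}\label{lem:indep}
If $y_1,\dots,y_n$ lie in a field $K\supseteq k$ with derivations $D_1,\dots,D_n$, and $\det(D_iy_j)\neq0$, then $y_1,\dots,y_n$ are algebraically independent over $k$.
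\end{lemma}

\begin{proof}
Let $Q(\underline y)=0$ be a nontrivial relation of least degree.
Applying the $D_i$ shows that all partial derivatives of $Q$ vanish at $\underline y$, so they are zero.
Then $Q$ is a $p$-th power, which contradicts minimality.
\end{proof}

\subsection*{Step 2: From divisors to derivations}
Let
$$
 \kappa_k=k(s_2,\dots,s_n)^{\rm sep},\qquad K_k=\kappa_k(\!(t)\!),
$$
and let $v$ be the $t$-adic valuation.
The derivations $\partial_1=t\,\partial/\partial t$ and $\partial_i=\partial/\partial s_i$ for $2\leq i\leq n$, the latter acting on coefficients, are monotone.

\begin{lemma}\label{lem:fromdivisor}
For every prime divisor $E$ on a normal model of $F$ there is a $k$-embedding $F\to K_k$ under which $v|_F=\ord_E$ and $v(\omega(\underline\partial))=\ell_E(\omega)$ for all $\omega$.
\end{lemma}

\begin{proof}
Choose $\pi,u_2,\dots,u_n$ as in \eqref{eq:log}.
The residues of the $u_i$ form a separating transcendence basis of $k(E)/k$.
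By Hensel's lemma, the completion of $F$ therefore has a coefficient field $\kappa'$ that is finite and separable over $k(u_2,\dots,u_n)$, and the completion is $\kappa'(\!(\pi)\!)$.
Embed it into $K_k$ by $u_i\mapsto s_i$ and $\pi\mapsto t$.
Then $\omega(\underline\partial)=\gamma_E$.
\end{proof}

\subsection*{Step 3: The formulas}

\begin{definition}\label{def:pres}
Let $N\geq n$, $r\geq1$ and $d\geq0$ be integers.
A \emph{presentation of type} $(N,n,r,d)$ of a triple $(X,\Delta,\fa^e)$ at $\xi$ consists of a closed embedding into $\mathbb{A}^N$ of an affine neighbourhood $X'$ of $\xi$, and polynomials $f_1,\dots,f_N,a_1,\dots,a_N,g,h\in k[x_1,\dots,x_N]$ of degree at most $N$, such that:
\begin{enumerate}
\item $f_1,\dots,f_N$ generate the ideal of $X'$, and $x_1,\dots,x_n$ is a separating transcendence basis of $k(X)$;
\item $a_1,\dots,a_N$ generate $\fa$ on $X'$, and $e=d/r$;
\item $g$ and $h$ are nonzero on $X'$, and $\omega=(g/h)(dx_1\wedge\dots\wedge dx_n)^{\otimes r}$ has divisor $-r\Delta$ on $X'$.
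\end{enumerate}
Its \emph{coefficient vector} $c\in k^M$ lists the coefficients of these polynomials and the coordinates of $\xi$.
\end{definition}

Condition (3) says that $\omega$ generates $\OO_{X'}(r(K_X+\Delta))$, so presentations exist at every closed point.
For a divisor $E$ over $X'$ we have
\begin{equation}\label{eq:a}
 r\cdot a(E)=\ell_E(\omega)-d\cdot\min_j\ord_E(a_j)\in\mathbb{Z}.
\end{equation}

Let $\mathcal{L}$ be $\Lval$ with constants for $t,s_2,\dots,s_n$.
The $p^n$ monomials $m_\nu$ in $t,s_2,\dots,s_n$ with exponents less than $p$ form a basis of $K_k$ over $K_k^p$.
We take variables $z_{j\nu}$, for $1\leq j\leq N$, and introduce the $\mathcal{L}$-terms
$$
 y_j=\sum_\nu m_\nu z_{j\nu}^p,\qquad
 J=\det\Big(\sum_\nu(\partial_im_\nu)\,z_{j\nu}^p\Big)_{1\leq i,j\leq n}.
$$
In $K_k$, the tuple $\underline y$ takes every value in $K_k^N$.
In any field with derivations $D_1,\dots,D_n$ that agree with $\partial_1,\dots,\partial_n$ on $t,s_2,\dots,s_n$, we have $J=\det(D_iy_j)$.

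For an integer $b\geq-1$, let $\psi_b(c)$ state that there exist $z_{j\nu}$ such that, for all $j\leq N$,
\begin{align}
 &f_j(\underline y)=0\quad\text{and}\quad g(\underline y)\,J\neq0,\label{eq:c1}\\
 &y_j-\xi_j\in t\OO,\label{eq:c2}\\
 &t^{b+1}\,h(\underline y)\,a_j(\underline y)^d\in t\,g(\underline y)J^r\cdot\OO.\label{eq:c3}
\end{align}
This is an existential $\mathcal{L}$-formula in the free variables $c$, and it depends only on $p$, $b$ and the type.

\begin{proposition}\label{prop:formula}
Let $c$ be the coefficient vector of a presentation, and let $b\geq-1$.
Then $K_k\models\psi_b(c)$ if and only if $r\cdot\mld_\xi(X,\Delta,\fa^e)\leq b$.
Moreover, every witness for $\psi_b(c)$ yields a divisor $E$ with centre $\xi$ such that $r\cdot a(E)\leq b$ and $\ord_E(dx_1\wedge\dots\wedge dx_n)<v(J)$.
\end{proposition}

\begin{proof}
Suppose that $r\cdot\mld_\xi\leq b$.
Then some $E$ with centre $\xi$ has $r\cdot a(E)\leq b$.
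Embed $k(X)$ into $K_k$ by Lemma \ref{lem:fromdivisor}, and let $y_j$ be the image of $x_j$.
Then \eqref{eq:c1} and \eqref{eq:c2} hold, and \eqref{eq:c3} follows from \eqref{eq:a}.

Conversely, take a witness.
By \eqref{eq:c1}, $\underline y$ defines a homomorphism $k[X']\to K_k$.
Its image has transcendence degree $n=\dim X$ by Lemma \ref{lem:indep}, so it is injective.
By \eqref{eq:c2}, the induced valuation of $k(X)$ has centre $\xi$.
Lemma \ref{lem:todivisor} gives $E$ and an integer $\mu\geq1$, and by \eqref{eq:a} and \eqref{eq:c3}
$$
 \mu\cdot r\cdot a(E)\;\leq\; v(\omega(\underline\partial))-d\cdot\min_jv(a_j(\underline y))\;\leq\; b.
$$
Since $r\cdot a(E)$ is an integer and $b\geq-1$, this implies $r\cdot a(E)\leq b$.
Finally, Lemma \ref{lem:todivisor} applied to $dx_1\wedge\dots\wedge dx_n$, which is regular along $E$, gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
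Given a presentation, ask the oracle about $\psi_{-1}(c),\psi_0(c),\psi_1(c),\dots$ in turn.
There is a divisor with centre $\xi$, so one of these holds.
If $\psi_b(c)$ is the first, then by Proposition \ref{prop:formula} the minimal log discrepancy is $-\infty$ for $b=-1$, and $b/r$ otherwise.
\end{proof}

\begin{remark}\label{rem:related}
Measuring log discrepancies by a norm on differential forms is not new.
It is the point of view of Temkin's K\"ahler seminorm \cite{Temkin}, and Canton \cite{Canton} uses Frobenius for a similar purpose in characteristic $p$.
The definability of derivations from a $p$-basis is standard in the model theory of separably closed fields.
We have combined the two observations.
The arc space description of \cite{EMY} involves the dimensions of infinitely many jet schemes, whereas Proposition \ref{prop:formula} requires a single point over a larger residue field.
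\end{remark}

\section{Finiteness of minimal log discrepancies}\label{sec:finite}

\noindent
We now prove Theorem \ref{thm:intro} and Theorem \ref{thm:lct}.
We begin by making Proposition \ref{prop:ADF} uniform in parameters from $k$.
Similar compactness arguments appear in \cite{AFfrag}.

\begin{proposition}\label{prop:uniform}
Assume {\rm(R4)}.
For every existential $\mathcal{L}$-formula $\psi$ in $M$ free variables there is a constructible set $Z\subseteq\mathbb{A}^M_{\FF_p}$ such that
$$
 Z(k)=\{c\in k^M : K_k\models\psi(c)\}
$$
for all algebraically closed fields $k$ of characteristic $p$.
\end{proposition}

\begin{proof}
Add a unary predicate $P$ to $\mathcal{L}$.
Let $T$ be the theory of henselian valued fields of characteristic $p$ in which
\begin{enumerate}
\item $t$ is a uniformizer and the residue field is separably closed,
\item $s_2,\dots,s_n$ lie in $\OO$ and have $p$-independent residues, and
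\item $P$ is an algebraically closed subfield contained in $\OO$.
\end{enumerate}
Each $(K_k,k)$ is a model of $T$.

Let $(K,v,P)$ and $(L,w,P')$ be models of $T$, and suppose that $c\in P^M$ and $c'\in P'^M$ satisfy the same polynomial equations over $\FF_p$.
Identify the algebraic closures of $\FF_p(c)$ in $P$ and of $\FF_p(c')$ in $P'$ with a single field $k_0$, in such a way that $c=c'$.
The residues of $s_2,\dots,s_n$ are $p$-independent, hence algebraically independent over the perfect field $k_0$.
So both $v$ and $w$ restrict to the $t$-adic valuation $u$ on $C=k_0(s_2,\dots,s_n,t)$.
The ring $\OO_u$ is a localization of a polynomial ring over a field, hence excellent.

The $p$-basis $s_2,\dots,s_n$ of $Cu$ stays $p$-independent in $Kv$ and in $Lw$.
Thus both residue fields are separable over $Cu$, and over its separable closure, which they contain.
A separably closed field is existentially closed in every separable extension, because its rational points are dense in every smooth variety.
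Hence $\Th(Kv,Cu)=\Th(Lw,Cu)$.
By Proposition \ref{prop:ADF}(a), $K\models\psi(c)$ if and only if $L\models\psi(c')$.

So in models of $T$, the truth of $\psi$ at a tuple from $P$ depends only on the quantifier-free type of the tuple in the language of rings.
By compactness, $\psi$ is equivalent on $P$, modulo $T$, to a quantifier-free formula in that language.
This formula defines $Z$.
\end{proof}

The \emph{Mather discrepancy} $\hat k_E$ of a divisor $E$ over $X$ is the least order along $E$ of a local section of $\Omega^n_X$ at the centre of $E$.
If $X$ is smooth, it is the usual discrepancy $k_E=\ord_E(K_{Y/X})$.

\begin{theorem}\label{thm:main}
Assume {\rm(R4)}, and fix $p$ and a type $(N,n,r,d)$.
There are an integer $B$ and constructible sets $Z_{-1}\subseteq Z_0\subseteq\dots\subseteq Z_B$ in $\mathbb{A}^M_{\FF_p}$ with the following property.
If $k$ is algebraically closed of characteristic $p$, and $c\in k^M$ is the coefficient vector of a presentation of this type of $(X,\Delta,\fa^e)$ at $\xi$, then
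\begin{enumerate}[(i)]
\item $r\cdot\mld_\xi(X,\Delta,\fa^e)\in\{-\infty,0,1,\dots,B\}$;
\item for $-1\leq b\leq B$, we have $r\cdot\mld_\xi(X,\Delta,\fa^e)\leq b$ if and only if $c\in Z_b(k)$;
\item $\mld_\xi(X,\Delta,\fa^e)$ is computed by a divisor $E$ with $\hat k_E\leq B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_\infty$ be $\psi_b$ without condition \eqref{eq:c3}.
For $i\geq0$, let $\psi_{b,i}$ be $\psi_b$ with the further condition $t^i\in J\OO$.
Let $Z_b$, $Z_\infty$ and $Z_{b,i}$ be the constructible sets that Proposition \ref{prop:uniform} assigns to $\psi_b$, $\psi_\infty$ and $\psi_{b,i}$.
The value group of $K_k$ is $\mathbb{Z}$, and $g(\underline y)J\neq0$ for every witness.
So for every $k$ we have increasing unions
$$
 Z_\infty(k)=\bigcup_bZ_b(k),\qquad Z_b(k)=\bigcup_iZ_{b,i}(k).
$$
By Lemma \ref{lem:union} there is $b_0$ with $Z_\infty=Z_{b_0}$, and then $B\geq b_0$ with $Z_b=Z_{b,B}$ for all $b\leq b_0$.

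Statement (ii) is Proposition \ref{prop:formula}.
Since there is a divisor with centre $\xi$, we have $c\in Z_\infty(k)=Z_{b_0}(k)$, which gives (i).
For (iii), let $b\leq b_0$ be least with $c\in Z_b(k)$.
Then $\psi_b(c)$ has a witness with $v(J)\leq B$, and the divisor given by Proposition \ref{prop:formula} is as required.
\end{proof}

For klt triples we apply the transfer principle to a coarser valuation, for which $t$ is a unit.

\begin{proposition}\label{prop:klt}
Assume {\rm(R4)}.
Let $(X,\Delta,\fa^e)$ be a klt triple that has a presentation with $X'=X$, and let $0\neq\beta\in k[X]$.
Then there is $\varepsilon>0$ with $a(E)\geq\varepsilon\cdot\ord_E(\beta)$ for all divisors $E$ over $X$.
\end{proposition}

\begin{proof}
Suppose not.
Then for every $i\in\mathbb{N}$ there is a divisor $E_i$ over $X$ with $\ord_{E_i}(\beta)>i\gamma_i$, where $\gamma_i=r\cdot a(E_i)$ is a positive integer.
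Lemma \ref{lem:fromdivisor} gives a point $\underline y^{(i)}$ of $X$ over $K_k$ for each $E_i$.

Let $(K^*,v^*)$ be a nonprincipal ultrapower of $(K_k,v)$, and let $\underline y$ and $\gamma$ be the classes of $(\underline y^{(i)})_i$ and $(\gamma_i)_i$.
Let $w$ be the coarsening of $v^*$ by the smallest convex subgroup containing $\gamma$.
This subgroup contains $\mathbb{Z}$ but not $v^*(\beta(\underline y))$.
Hence $w$ is henselian, nontrivial, and trivial on $C=k(s_2,\dots,s_n,t)$.
By \eqref{eq:a}, the valued field $(K^*,w)$ satisfies the existential sentence over $C$ stating that there are $z_{j\nu}$ such that, for all $j$,
\begin{equation}\label{eq:coarse}
 \begin{gathered}
 f_j(\underline y)=0,\qquad g(\underline y)J\neq0,\qquad y_j\in\OO,\qquad
 h(\underline y)a_j(\underline y)^d\in g(\underline y)J^r\OO,\\
 \beta(\underline y)\neq0,\qquad\beta(\underline y)^{-1}\notin\OO.
 \end{gathered}
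\end{equation}

The derivations $\partial_i$ extend to $K^*$.
They are monotone for $v^*$, hence for $w$, and so they induce derivations $D_i$ of the residue field $\lambda=K^*w$ that agree with $\partial_i$ on $C$.
In particular $t,s_2,\dots,s_n$ are $p$-independent in $\lambda$, which means that $\lambda/C$ is separable.
By Proposition \ref{prop:ADF}(b), the conditions \eqref{eq:coarse} can also be satisfied in the Laurent series field $\lambda(\!(\tau)\!)$ with its $\tau$-adic valuation.

Acting on coefficients, the $D_i$ are monotone derivations of $\lambda(\!(\tau)\!)$, and $J=\det(D_iy_j)$.
By Lemma \ref{lem:indep}, the solution defines an embedding of $k(X)$.
The induced valuation has a centre on $X$ and is positive on $\beta$.
Lemma \ref{lem:todivisor}, together with \eqref{eq:a} and \eqref{eq:coarse}, gives a divisor $E$ over $X$ with $a(E)\leq0$.
This contradicts the assumption that the triple is klt.
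\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Cover $X$ by finitely many affine open sets $X'$ that carry presentations.
As $\xi$ varies in $X'$, only the coordinates of $\xi$ change in the coefficient vector.
So (i) follows from Theorem \ref{thm:main}.

For (ii) we may assume that $X=X'$ and that $S$ is affine.
Then the coefficient vector is given by a morphism $X\times S\to\mathbb{A}^M$.
By Propositions \ref{prop:formula} and \ref{prop:uniform}, for each $b\geq-1$ there is a constructible set $W_b\subseteq X\times S$ that consists, over every algebraically closed extension of $k$, of the points where $r\cdot\mld\leq b$.
If $b\geq rn$, then $W_b=X\times S$.
If $b<rn$, then $W_b$ lies in the zero locus of $\mathfrak{A}$, and by Proposition \ref{prop:jets} it is the union over $m$ of the closed subsets defined by $(m+1)(rn-d)-r\,d_m\leq b$.
By Lemma \ref{lem:union} finitely many $m$ suffice, so $W_b$ is closed.

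For (iii), choose a nonzero section $\beta$ of $\mathfrak{b}$ on each $X'$ and apply Proposition \ref{prop:klt}.

For (iv), take $C=k(s_2,\dots,s_n,t)$ with the $t$-adic valuation, whose quantifier-free diagram is decidable.
The theory of separably closed extensions of $k(s_2,\dots,s_n)$ with $p$-basis $s_2,\dots,s_n$ is recursively axiomatized and complete \cite{Ershov}, hence decidable.
So $\Th(K_k,v,C)$ is decidable by Proposition \ref{prop:ADF}, and Theorem \ref{thm:reduction} applies.
The decision procedure of \cite[Theorem 4.12]{ADF} is a search for proofs from axioms that can be listed uniformly in $n$, so one algorithm serves for all dimensions.
\end{proof}

We turn to Theorem \ref{thm:lct}, and no longer assume (R4).
Let $\fa=(a_1,\dots,a_l)$ be as in that theorem, so that $\lct_0(\fa)$ is the infimum of $(k_E+1)/\ord_E(\fa)$ over all $E$ with centre $0$.
Let $(\Omega,v)$ be an algebraic closure of $k(\!(t)\!)$, with $v(t)=1$.
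For an integer $N\geq2$ and a rational number $q>0$, consider the following condition.
\begin{enumerate}
\item[$(\Theta_{N,q})$] There are $\phi_1,\dots,\phi_n\in\Omega[u_1,\dots,u_n]$ of degree less than $N$, with all coefficients of positive value, such that $\delta=\det(\partial\phi_j/\partial u_i)(0)$ is nonzero and $v(\delta)<q\cdot v(\alpha)$ for every coefficient $\alpha$ of each $a_j(\underline\phi)$.
\end{enumerate}

\begin{lemma}\label{lem:theta}
We have
$\quad\lct_0(\fa)<q-n/N\ \Longrightarrow\ (\Theta_{N,q})\ \Longrightarrow\ \lct_0(\fa)<q$.
\end{lemma}

\begin{proof}
For the first implication, choose $E\subseteq Y$ with centre $0$ such that $k_E+1<(q-n/N)m$, where $m=\ord_E(\fa)$.
At a general closed point of $E$, both $Y$ and $E$ are smooth.
Choose local coordinates $\pi,z_2,\dots,z_n$ there, with $E$ defined by $\pi$.
In $k[\![\pi,z_2,\dots,z_n]\!]$, each $x_j$ is divisible by $\pi$, each $a_j$ is divisible by $\pi^m$, and the Jacobian determinant of $x_1,\dots,x_n$ is $\pi^{k_E}$ times a unit.

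Put $\epsilon=t^{m/N}$ and substitute $\pi=t(1+\epsilon u_1)$ and $z_i=\epsilon u_i$.
Then $x_j$ becomes a power series $\tilde\phi_j$ in $u_1,\dots,u_n$ whose coefficients in degree $i$ have value greater than $im/N$.
Let $\phi_j$ be the part of $\tilde\phi_j$ of degree less than $N$.
Then $a_j(\underline\phi)\equiv a_j(\underline{\tilde\phi})\equiv0$ modulo $t^m$, and by the chain rule
$$
 v(\delta)=k_E+1+nm/N<qm.
$$

For the second implication, let $K_0$ be a finite extension of $k(\!(t)\!)$ containing the coefficients of the $\phi_j$.
The Gauss valuation $v$ on $K_0(u_1,\dots,u_n)$ has cyclic value group, and the derivations $\partial/\partial u_i$ are monotone.
The Jacobian determinant $J$ of $\underline\phi$ satisfies $v(J)\leq v(\delta)<\infty$.
By Lemmas \ref{lem:indep} and \ref{lem:todivisor}, the substitution $x_j\mapsto\phi_j$ gives a divisor $E$ with centre $0$ and $\mu>0$ such that $\mu(k_E+1)\leq v(J)<q\mu\cdot\ord_E(\fa)$.
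\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lct}]
The condition $(\Theta_{N,q})$ is an $\Lval$-formula in the coefficients of $a_1,\dots,a_l$, evaluated in $\Omega$.
Nontrivially valued algebraically closed fields have effective quantifier elimination in the language with a relation for $v(x)\leq v(y)$, see \cite{Robinson, PD}.
As $v$ is trivial on $k$, it follows that $(\Theta_{N,q})$ defines a constructible set over $\FF_p$ that is independent of $k$ and can be computed.

For $k=\overline{\FF}_p$, find the least $j\geq1$ such that $(\Theta_{N,j/N})$ holds.
By Lemma \ref{lem:theta} it exists, and $(j-1-n)/N\leq\lct_0(\fa)<j/N$.
This is the algorithm.

For semicontinuity, let $q_0\geq0$ be real, and let $W$ be the set of tuples with $\lct_0\leq q_0$.
Let $W'$ be an irreducible component of the closure of $W$, and let $\eta$ be a geometric generic point of $W'$.
If $q>q_0$ is rational and $N$ is large, then $(\Theta_{N,q})$ holds on $W$.
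A constructible set that contains a dense subset of $W'$ contains its generic point, so $(\Theta_{N,q})$ holds at $\eta$.
By Lemma \ref{lem:theta}, the threshold at $\eta$ is less than $q$ for every such $q$, and so is at most $q_0$.
Each $d_m(0)$ can only increase under specialization, so Proposition \ref{prop:jets} gives $W'\subseteq W$.
Hence $W$ is closed.
\end{proof}

\begin{remark}
By Theorem \ref{thm:intro}(iii), under (R4) the log canonical threshold of a proper nonzero ideal on a smooth variety is attained by a divisor whenever it is rational.
We do not prove that it is always rational, since a formula can only compare values by rational multiples.
The bound $B$ in Theorem \ref{thm:main} comes from compactness, and we have no explicit estimate for it.
\end{remark}

\begin{remark}
For triples of dimension $n$ we have used a field with $[K_k:K_k^p]=p^n$.
Our results therefore show that a proof of (R4), or of the axiomatization of \cite{ADF} for all residue fields, would settle the statements of Theorem \ref{thm:intro}.
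They do not show this for the single field $\FF_q(\!(t)\!)$, whose existential theory may be easier.
\end{remark}

\end{document}
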